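\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tf}{\mathtt{F}}
\newcommand{\tl}{\mathtt{L}}
\newcommand{\ts}{\mathtt{S}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\mail}{\mathsf{mail}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\tape}{\mathsf{tape}}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

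\title{The exact complexity of stochastic stability for cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measure is stochastically stable for a cellular automaton if it is a limit
of invariant measures of the automaton under a vanishing uniform noise. The
automaton is strongly stochastically stable if there is only one such measure.
Marsan and Sablik proved that these properties are undecidable. We find their
exact place in the arithmetical hierarchy: in every dimension $d\geq1$,
stochastic stability of the Dirac mass on a uniform configuration is
$\Pi_3$-complete, and strong stochastic stability is $\Pi_4$-complete. We also
obtain a one-dimensional cellular automaton whose set of zero-noise limits is
not $\Pi_2$-computable. The proofs use a fault-tolerant self-simulating
automaton on the line, which we build and analyse in full.
\end{abstract}

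\maketitle

\section{Introduction}

\subsection{Stochastic stability: selecting invariant measures}

A deterministic system usually has many invariant measures, and most of them
cannot be observed once the system is slightly perturbed. A way to single out
the relevant ones, attributed to Kolmogorov \cite{ER85}, is to add a noise of
size $\epsilon$, take an invariant measure of the noisy system, and let
$\epsilon$ go to $0$. The limits are called \emph{stochastically stable}.
Marsan and Sablik \cite{MS24a} brought this notion to cellular automata (CA).
They call a CA \emph{strongly stochastically stable} when there is a single
limit.

\subsection{Cellular automata: memory in the presence of noise}

Many noisy CA forget their initial condition \cite{MST19}. Examples with
several invariant measures were found by Toom \cite{Toom80} in dimension two,
and by G\'acs \cite{Gacs86,Gacs01} in dimension one, where the problem is much
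harder (see also \cite{Gray01}).

The dependence on the noise need not be monotone. Marsan, Sablik and T\"orm\"a
\cite{MST25} added to the automaton of G\'acs a layer which destroys its memory
when the noise is very small, and spares it at some larger rate. Douglas and
Mghirbi \cite{DM26} give noisy circuits, also in dimension one, with a sequence
of windows of noise rates, such that memory survives in the $n$-th window
exactly when a universal machine does not halt on input $n$. Their circuits
rest on an earlier classical construction of theirs, which we know through the
account in \cite{DM26}. The statements given there concern the rates inside the
windows, and do not describe zero-noise limits.

\subsection{The complexity of stochastic stability}

Let $\delta_0$ be the Dirac mass on the uniform configuration $0^\infty$. The
main theorem of \cite{MS24a} reduces the halting problem to the stochastic
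stability of $\delta_0$ under uniform noise. In \cite{MS24b}, the same authors
show that the set of zero-noise limits is always $\Pi_3$-computable. They show
that it is $\Pi_2$-computable when it is \emph{uniformly approached}, which
means that every choice of invariant measures accumulates on all of it, and
they realize in this way every connected $\Pi_2$-computable compact set of
shift-invariant measures. They leave open what can happen without uniformity.

We determine the degree of both decision problems
(Theorem~\ref{thm:main}). In every dimension $d\geq1$:
\begin{itemize}
\item deciding whether $\delta_0$ is stochastically stable is $\Pi_3$-complete;
\item deciding whether a CA is strongly stochastically stable is
$\Pi_4$-complete.
\end{itemize}
We also show that the bound $\Pi_3$ of \cite{MS24b} cannot be lowered
(Corollary~\ref{cor:sharp}).

Both problems drop by one level if the invariant measures at a given noise rate
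are asymptotically close to each other (Remark~\ref{rem:lower}). A proof must
therefore make several phases coexist on the line. It must also control
\emph{all} invariant measures at \emph{all} small rates, which the
non-ergodicity theorem of G\'acs does not do. For this reason we build our own
fault-tolerant automaton.

\subsection{Description of the paper}

Section~\ref{sec:def} contains the definitions and the upper bounds.

Sections~\ref{sec:level} and~\ref{sec:tree} construct a tree of CA, each of
which simulates its children. Self-simulation by colonies is due to Kurdyumov
\cite{Kur78} and G\'acs, and the multi-scale treatment of faults follows
G\'acs. Voting among copies goes back to von Neumann \cite{vN56}. The fixed
point with growing scales is as in Durand, Romashchenko and Shen \cite{DRS12},
and self-simulation at low density was used by T\"orm\"a \cite{Tor15}. Our
analysis is short because of one design choice: a conflict between misaligned
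colonies can only erase information, and the simulation remains sound under
arbitrary erasures. A misaligned island then needs no active repair. It dies
because no higher level sustains it.

Section~\ref{sec:proba} gathers three probabilistic lemmas. In
Section~\ref{sec:branches} we give conditions under which an infinite branch of
the tree dies or survives at a given noise rate. The selection is made by a
layer of erasing particles, an idea adapted from \cite{MST25}.
Section~\ref{sec:complete} proves the main theorem.

\section{Stochastic stability for cellular automata}\label{sec:def}

Let $F$ be a CA on $\A^{\Z^d}$, where $\A$ is a finite alphabet with a
distinguished symbol $0$. Its perturbation $F_\epsilon$ by the \emph{uniform
noise} is defined as follows. Each space-time site is independently a
\emph{fault} with probability $\epsilon$. A fault receives an independent
uniform symbol of $\A$, and every other site follows the local rule of $F$. We
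write $\M_\epsilon$ for the set of $F_\epsilon$-invariant probability measures.
They are not assumed to be shift-invariant.

\begin{defn}[\cite{MS24a}]
A measure is \emph{stochastically stable} if it is the weak limit of measures
$\pi_n\in\M_{\epsilon_n}$, where $\epsilon_n>0$ and $\epsilon_n\to0$. The CA is
\emph{strongly stochastically stable} if it has exactly one stochastically
stable measure.
\end{defn}

Completeness refers to many-one reductions, the input being the table of the
local rule.

\begin{prop}\label{prop:upper}
Stochastic stability of $\delta_0$ is a $\Pi_3$ property of $F$. Strong
stochastic stability is a $\Pi_4$ property of $F$.
\end{prop}

\begin{proof}
Through their values on cylinders, the probability measures form an effectively
closed subset of the Hilbert cube. Let $\dist$ be the usual computable metric
of the cube. The relation $\pi\in\M_\epsilon$ is a computable list of
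polynomial equations in $\epsilon$ and these values, so it is effectively
closed. By effective compactness, the emptiness of an effectively closed set is
a $\Sigma_1$ property. Now $\delta_0$ is stochastically stable if and only if
\[
\forall n\ \exists m\quad
\{(\epsilon,\pi):\epsilon\in[\tfrac1m,\tfrac1n],\ \pi\in\M_\epsilon,\
\dist(\pi,\delta_0)\leq\tfrac1n\}\neq\emptyset .
\]
By compactness, $F$ is strongly stochastically stable if and only if
\[
\forall k\ \exists n\ \forall m\quad
\{(\epsilon,\epsilon',\pi,\pi'):\epsilon,\epsilon'\in[\tfrac1m,\tfrac1n],\
\pi\in\M_\epsilon,\ \pi'\in\M_{\epsilon'},\
\dist(\pi,\pi')\geq\tfrac1k\}=\emptyset .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:lower}
Suppose that the diameter of $\M_\epsilon$ tends to $0$. The map
$\epsilon\mapsto\M_\epsilon$ is upper semicontinuous. Hence $\delta_0$ is
stochastically stable if and only if, for every $n$, there is a rational
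$\epsilon<1/n$ such that $\dist(\pi,\delta_0)<1/n$ for all $\pi\in\M_\epsilon$.
This condition is $\Pi_2$. In the same way, strong stochastic stability becomes
$\Pi_3$.
\end{rem}

Until Section~\ref{sec:complete}, the dimension is $1$.

\section{One level of simulation}\label{sec:level}

\subsection{Exact and justified sites}

A \emph{rule} is a map $f:\Sigma^3\to\Sigma$, where the finite set $\Sigma$
contains a \emph{blank} symbol $\square$ and
$f(\square,\square,\square)=\square$. A \emph{diagram} is any map
$\zeta:\Z^2\to\Sigma$. The \emph{parents} of the site $(i,s)$, in column $i$ at
time $s$, are the sites $(i+j,s-1)$ for $j\in\{-1,0,1\}$.

\begin{defn}
Let $b_{-1},b_0,b_1$ be the symbols at the parents of a site $z$. The site is
\emph{exact} if $\zeta(z)=f(b_{-1},b_0,b_1)$. It is \emph{justified} if
$\zeta(z)=f(b'_{-1},b'_0,b'_1)$ for some $b'_j\in\{b_j,\square\}$.
\end{defn}

Exact sites are justified, and so are all blank sites. We use the same words
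for rules that depend periodically on the site.

\subsection{Description of the simulation}

Fix a rule $f$ and integers $q\geq100$, $Q\geq30q$ and $h\geq10Q$. Put $U=31h$.
Give the non-blank symbols $b$ distinct codes $\bar b\in\{0,1\}^q$, and let the
code of $\square$ be $\square^q$. We define a \emph{simulating rule}, of period
$Q$ in space and $U$ in time.

\emph{Colony} $I$ is the set of columns $[IQ,(I+1)Q)$. For $0\leq c\leq29$, its
\emph{block} $c$ is $[IQ+cq,IQ+(c+1)q)$. \emph{Period} $\tau$ is the time
interval $((\tau-1)U,\tau U]$. It is cut into \emph{phases} $0,\dots,30$, of
$h$ steps each.

A cell has registers $\own$, $\mail$ and $\bx_{j,c}$ (for $|j|\leq1$ and
$0\leq c\leq29$), with values in $\{0,1,\square\}$. It also has a register
$\tape$, which is blank or holds one tape square of a Turing machine, possibly
with the head. The cell is blank when all its registers are. A block
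\emph{holds} the word formed by its $\own$ registers. At each step, any register
that is not filled by the following instructions is set to $\square$.

\begin{enumerate}
\item \emph{Storage.} During phases $0$ to $29$, each cell of a block keeps its
$\own$ register.

\item \emph{Mail.} At the start of phase $c\leq29$, a copy of $\own$ leaves
each cell of block $c$ of each colony. These letters travel in parallel in the
$\mail$ registers, at speed one. They go $3Q$ cells to the left, then $5Q$
cells to the right, and are dropped. On its way to the right, a letter from
colony $I+j$ is copied into $\bx_{j,c}$ by the cell of the same rank in each
block of colony $I$. The box keeps it until the end of phase $29$.

\item \emph{Computation.} A block has now received $30$ words for each $j$. Its
\emph{vote} $b_j$ is the non-blank symbol whose code occurs at least $24$ times
among them, or $\square$ if there is none. At the first step of phase $30$, each
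cell of the block whose boxes are not all blank initializes its $\tape$. It
writes there its boxes, one letter of a fixed \emph{program word} of length
$q$, and the head if it is the first cell of the block. At each of the next
$h-2$ steps, $\tape$ becomes blank if it is blank at some parent in the same
block, and otherwise follows one step of the machine. At the last step, each
cell copies into $\own$ the output letter of its $\tape$, which is $\square$ if
the $\tape$ is blank.
\end{enumerate}

We assume that the machine, started on a block with no blank $\tape$, stays in
the block and halts within $h-2$ steps with output the code of
$f(b_{-1},b_0,b_1)$. Proposition~\ref{prop:fixed} will arrange this. Three
facts follow from the description.

\smallskip\noindent
(C) During phases $0$ to $29$, registers are only copied, along fixed
\emph{routes} that start from the $\own$ registers at the end of the previous
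period. A route of exact sites transmits its letter. A route of justified sites
transmits its letter or a blank. A route to $\bx_{j,c}$ stays in the column of
the sender before phase $c$, and in the column of the receiver after phase $c$.
The routes to the boxes of colony $I$ in period $\tau$ lie in the columns
$[(I-4)Q,(I+2)Q)$. We call this space-time rectangle the \emph{zone} of
$(I,\tau)$.

\smallskip\noindent
(T) Let $b=(b_{-1},b_0,b_1)$ be the votes given by the actual boxes of a block
at the end of phase $29$. If the sites of the block are exact in phase $30$, the
block ends up holding the code of $f(b)$. Indeed, either the machine runs
normally, or some cell has only blank boxes. In the second case all votes are
blank, and the blank $\tape$ invades the block. Suppose now that these sites are
only justified, and that some cell ends with a non-blank $\own$. Going
backwards, all the $\tape$ registers in its past cone within the block are
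non-blank and correctly computed. So this letter is the corresponding letter of
the code of $f(b)$. In particular some vote is non-blank, and the cell is
non-blank throughout phase $30$.

\smallskip\noindent
(R) Let $(i,s)$ be non-blank, and suppose that the sites of
$[i-5Q,i+5Q]\times[s-U,s]$ are justified. Then $(i,s)$ is in a block or on a
mail route. Tracing one of its registers back, we find a non-blank site
$(i',U\lfloor s/U\rfloor)$ with $|i-i'|\leq3Q$. We call it a \emph{root} of
$(i,s)$.

\subsection{Correction of faults}

Let $\zeta$ be a diagram for the simulating rule. Put $\Dec\zeta(I,\tau)=b$ if
at least $16$ blocks of colony $I$ hold $\bar b$ at time $\tau U$, and
$\Dec\zeta(I,\tau)=\square$ if there is no such $b$. This is a diagram for $f$.
Let $W(z)=z+[-10Q,10Q]\times[-10U,10U]$. A set of sites is \emph{small} if it
lies within $100$ consecutive columns and $100$ consecutive times.

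\begin{lem}\label{lem:level}\leavevmode
\begin{enumerate}
\item If the unjustified sites of $W(IQ,\tau U)$ form a small set, then
$\Dec\zeta$ is justified at $(I,\tau)$.
\item If the inexact sites of $W(IQ,\tau U)$ form a small set, then $\Dec\zeta$
is exact at $(I,\tau)$.
\item If all sites of $W(i,s)$ are justified and $\zeta(i,s)\neq\square$, then
$\Dec\zeta(I,\tau)\neq\square$ for some $(I,\tau)$ with $|IQ-i|\leq5Q$ and
$s-2U<\tau U<s$.
\item Let $\zeta$ and $\zeta'$ be exact on $W(i,s)$, and let
$\tau=\lfloor s/U\rfloor$. If $\Dec\zeta(I,\tau)=\Dec\zeta'(I,\tau)$ whenever
$|IQ-i|\leq4Q$, then $\zeta(i,s)=\zeta'(i,s)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), call a block \emph{touched} if one of its columns meets the
small set. At most two blocks are touched, and the small set meets at most two
phases. So, for an untouched receiving block and a given $j$, the routes to its
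registers $\bx_{j,c}$ avoid the small set for all but at most four values
of~$c$.

(1) We may assume that $\Dec\zeta(I,\tau)\neq\square$. One of the blocks that
hold its code is untouched. By (T), $\Dec\zeta(I,\tau)=f(b_{-1},b_0,b_1)$, where
the $b_j$ are the votes of this block. If $b_j\neq\square$, then by (C) at least
$24-4\geq16$ blocks of colony $I+j$ held $\bar b_j$ at time $(\tau-1)U$. Hence
$b_j=\Dec\zeta(I+j,\tau-1)$.

(2) Call $(I',\tau')$ \emph{settled} if at least $28$ blocks of colony $I'$ hold
the code of $\Dec\zeta(I',\tau')$ at time $\tau'U$. If the zone of $(I',\tau')$
is exact, all $30$ blocks receive the same words and end up holding the same
code, so $(I',\tau')$ is settled.

Suppose next that the zone of $(I',\tau')$ lies in $W(IQ,\tau U)$ and that its
three parents are settled. For each $j$, an untouched block receives the code of
the $j$-th parent at least $28-4=24$ times. Its vote is therefore the symbol of
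this parent, whether blank or not. By (T), the site $(I',\tau')$ is settled and
$\Dec\zeta$ is exact there.

The small set misses some period $\tau'\in\{\tau-3,\tau-2,\tau-1\}$. The sites
$(I',\tau')$ with $|I'-I|\leq\tau-\tau'$ are then settled. We apply the previous
paragraph period by period, up to $(I,\tau)$. All the zones involved lie in
$W(IQ,\tau U)$.

(3) Take a root of $(i,s)$. It is justified, so it is a cell of a block, with a
non-blank $\own$. By (T), this block has a non-blank vote $b_j$. By (C), at
least $24$ blocks of the sending colony held $\bar b_j$ one period earlier. That
colony starts within $3Q+2Q$ of $i$.

(4) In both diagrams, the zones of the sites $(I,\tau)$ in question are exact.
So all blocks of these colonies hold the code of the decoded symbol at time
$\tau U$. These colonies cover $[i-3Q,i+3Q]$, and the $\own$ registers of this
interval at time $\tau U$ determine the state at $(i,s)$.
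\end{proof}

\section{A tree of cellular automata}\label{sec:tree}

\subsection{Description of the rules}

We use three \emph{types} of simulation: fast ($\tf$), lazy ($\tl$) and sparse
($\ts$). Let $\Omega\subset\{\tf,\tl,\ts\}^{\mathbb N}$ be an effectively closed
set, given by a machine $e$ that enumerates forbidden prefixes. Let $\T$ be the
set of finite words $v$ such that no prefix of $v$ is enumerated within $|v|$
steps. It is a tree, decidable in polynomial time, and $\Omega$ is its set of
infinite \emph{branches}. Its root is the empty word $\varnothing$.

For a word $v$ of length $k$ and a type $a$, the parameters of $va$ are
$q=2^{c_0+k}$, $U=31h$, and
\[
\begin{array}{c|ccc}
a&\tf&\tl&\ts\\\hline
Q&30q&30q&30q\cdot2^{k^3}\\
h&10Q&Q^{200}&10Q
\end{array}
\]
The integer $c_0\geq7$ is chosen below.

We want a rule $f_v$ on an alphabet $\Sigma_v$ for each $v\in\T$, as follows.
The non-blank symbols of $\Sigma_v$ are the tuples $(a,i_0,s_0,\gamma)$, where
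$va\in\T$, $(i_0,s_0)\in\Z/Q\Z\times\Z/U\Z$ for the parameters of $va$, and
$\gamma$ is a non-blank content of the registers. A site $(i,s)$ carrying this
symbol belongs to the \emph{frame} of type $a$ whose set of \emph{corners} is
$(i-i_0,s-s_0)+Q\Z\times U\Z$. The rule $f_v$ is:
\begin{itemize}
\item Suppose that some parent is non-blank, and that all non-blank parents
belong to the same frame, of type $a$. Apply to their registers the simulating
rule for $f_{va}$, with the origin at a corner of the frame. If the result is
non-blank, the site takes it and belongs to this frame.
\item In all other cases the site is blank.
\end{itemize}
This rule does not depend on the site, since the position within the frame is
read from the parents.

\begin{prop}\label{prop:fixed}
From $e$ one can compute $c_0$ and program words for which each simulation of
$f_{va}$ satisfies the assumption made on the machine in
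Section~\ref{sec:level}.
\end{prop}

\begin{proof}
The symbols of $\Sigma_{va}$ have binary descriptions of a common length
$\ell=O(c_0+|v|^3)$. The code of a symbol is its description padded with zeros.
The program word marks position $\ell$ and contains $(p,e,1^{c_0},va)$, where
$p$ is a program for a universal machine.

The Turing machine is fixed once and for all. In one sweep of the block, it
finds for each $j$ the word that occurs $24$ times, if any, and checks that this
word is binary and vanishes beyond position $\ell$. It then runs $p$ on
$(p,e,1^{c_0},va)$ and the three descriptions. A missing or invalid description
stands for $\square$. A last sweep writes the code of the result.

Whatever $p$ is, this defines rules $f_v$. To evaluate $f_v$ one needs
arithmetic on the coordinates, tests of membership in $\T$, one letter of a
program word and one step of the fixed machine. One never has to run $p$. Hence
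\[
(p,e,1^{c_0},v,b_{-1},b_0,b_1)\longmapsto f_v(b_{-1},b_0,b_1)
\]
is computable in polynomial time. We take for $p$ a program that computes it in
polynomial time. Apart from the sweeps, the machine then uses time and space at
most $\psi(|e|+c_0+|v|)$, for a fixed polynomial $\psi$. Choose $c_0$ such that
$\psi(|e|+c_0+k)\leq2^{c_0+k}$ for all $k$. The computation fits in $q$ cells
and in $h-2\geq300q-2$ steps.
\end{proof}

The \emph{projection} of a diagram on a frame keeps the registers of the sites
of this frame, and makes all other sites blank. The definition of $f_v$ gives
the following fact.

\smallskip\noindent
(P) If a site is justified for $f_v$, it is justified in every projection. If it
is exact for $f_v$ and its non-blank parents belong to a given frame, then it is
blank or belongs to this frame, and it is exact in the projection on this frame.

\subsection{Decoding}

Let $L_\varnothing=T_\varnothing=1$, $L_{va}=QL_v$ and $T_{va}=UT_v$. Note that
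$L_v$ divides $T_v$. Put
\[
\Lambda_v=L_v\Z\times T_v\Z,\qquad
\|(x,t)\|_v=\max\Big(\frac{|x|}{L_v},\frac{|t|}{T_v}\Big),\qquad
\B_v(z,\rho)=\{z'\in\Z^2:\|z'-z\|_v\leq\rho\}.
\]
Then $\|z\|_{va}\leq\|z\|_v/3000$. The word ``distance'' refers to
$\|\cdot\|_\varnothing$. Fix $C_0$ such that $V_j=\exp(C_0(j+1)^4)$ is at least
$100T_v$ whenever $|v|\leq j+1$.

A \emph{history} is a map $\eta:\Z^2\to\Sigma_\varnothing$. We define maps
$\eta_v:\Z^2\to\Sigma_v$ by induction, starting from $\eta_\varnothing=\eta$.
Given $z$, consider the diagram $(i,s)\mapsto\eta_v(z+(iL_v,sT_v))$. Let $\zeta$
be its projection on the frame of type $a$ with a corner at the origin, and set
$\eta_{va}(z)=\Dec\zeta(0,0)$. Then
\[
\eta_{va}(z+(IL_{va},\tau T_{va}))=\Dec\zeta(I,\tau)\quad\text{for all }I,\tau .
\]
Thus $\eta_v$ is a family of diagrams for $f_v$, one on each coset of
$\Lambda_v$. Parents, frames, corners, and exact or justified sites of $\eta_v$
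are understood in these diagrams. The symbol $\eta_v(x,t)$ depends only on the
restriction of $\eta$ to $[x,x+L_v)\times\{t\}$.

For $S\subset\Z^2$, let $\Delta_{va}(S)$ be the set of sites $z$ such that
$\B_{va}(z,10)$ contains two sites $z_1,z_2\in S$ with $\|z_1-z_2\|_v\geq100$.
Given $E\subset\Z^2$, put $E_\varnothing=E$ and $E_{va}=\Delta_{va}(E_v)$. By
induction, whether $z\in E_v$ depends only on $E\cap\B_v(z,11)$. Finally, let
$O_j$ be the set of sites within distance $V_j$ of $\bigcup_{|v|=j}E_v$, and let
$O_{\geq k}=\bigcup_{j\geq k}O_j$.

\begin{lem}\label{lem:lineage}
Let $\eta$ be a history that is justified outside $E$.
\begin{enumerate}
\item For each $v\in\T$, $\eta_v$ is justified outside $E_v$.
\item Suppose that $|v|=k$, $z\notin O_{\geq k}$, $z_k\in\B_v(z,6)$ and
$\eta_v(z_k)\neq\square$. Then $z_k$ has a \emph{lineage}. This is a branch
$\omega\in\Omega$, with prefixes $v_j$ and $v_k=v$, together with sites
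$z_j\in\B_{v_j}(z,6)$ for $j\geq k$, at strictly decreasing times, such that
$\eta_{v_j}(z_j)$ is non-blank and its frame has type $\omega_j$ and a corner at
$z_{j+1}$. Here $v_{j+1}=v_j\omega_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by induction from (P) and Lemma~\ref{lem:level}(1). For (2),
suppose that $v_j$ and $z_j$ are built, and let $\omega_j$ be the type of
$\eta_{v_j}(z_j)$. Then $v_{j+1}\in\T$. The ball $\B_{v_{j+1}}(z_j,10)$ is within
distance $V_j$ of $z$, so it misses $E_{v_j}$. We apply
Lemma~\ref{lem:level}(3) to the projection on the frame of $z_j$. It gives an
earlier corner $z_{j+1}$ where $\eta_{v_{j+1}}$ is non-blank, with
$\|z_{j+1}-z\|_{v_{j+1}}\leq5+6/3000$.
\end{proof}

\subsection{Reference histories}

When a branch $\omega$ is fixed, we write $L_k$, $T_k$, $\Lambda_k$, $\B_k$,
$\Delta_k$ and $\eta_k$ for the objects attached to its prefix $v_k$. The
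\emph{true frame} of level $k$ is the frame on $\Lambda_k$ with type $\omega_k$
and set of corners $\Lambda_{k+1}$.

\begin{lem}\label{lem:reference}
Let $\omega\in\Omega$ have exactly one letter $\ts$, namely $\omega_m$. There is
a \emph{reference history} $\xi$ with the following properties.
\begin{enumerate}
\item Each $\xi_k$ is exact on $\Lambda_k$, and its non-blank sites belong to
the true frame. Moreover $\xi_v(z)=\square$ unless $v=v_k$ and $z\in\Lambda_k$
for some $k$.
\item For $k>m$, $\xi_k$ has no blank on $\Lambda_k$.
\item For $k\leq m$, each column of $\Lambda_k$ contains a non-blank site of
$\xi_k$ in each time interval of length $2T_{m+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
To \emph{encode} a row of symbols, write the code of each symbol in all the
blocks of its colony, at the end of a period. By (C) and (T), one period of
exact evolution turns the encoding of a row into the encoding of its image. If
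the row has no blank and $Q=30q$, no site is blank before the end of that
period.

Let $K>m$ and $t_K=-T_K\lfloor T_{K+1}/(2T_K)\rfloor$. At time $t_K$, put on
$\Lambda_K$ the encoding of a constant non-blank row over $\Sigma_{v_{K+1}}$, in
some frame of type $\omega_K$. Encode this row successively at levels
$K-1,\dots,0$, in the true frames, and let each level evolve exactly. For $k<K$,
the row of level $k$ encodes the row of level $k+1$ at all times $t\geq t_K$ in
$T_{k+1}\Z$. By descending induction, the levels $m<k\leq K$ have no blank
during $[t_K,t_K+T_{K+1})$. These intervals exhaust $\Z$. A diagonal limit as
$K\to\infty$ gives (2) and the first sentence of (1).

The second sentence of (1) follows by induction on $|v|$, since
$\xi_{va}(z)\neq\square$ requires sites of $\xi_v$ in the frame of type $a$ with
a corner at $z$. For (3), non-blank mail crosses every column of level $m$ in
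every period. At lower levels $Q=30q$, so a non-blank symbol is encoded by a
colony without blanks.
\end{proof}

\subsection{Erasers and perturbation}\label{sec:erasers}

Let $\A=\Sigma_\varnothing\times\{0,\dots,30\}$, with distinguished symbol
$(\square,0)$. We denote the two layers by $\eta$ and $y$. An \emph{eraser} is an
occurrence of the word $1,2,\dots,30$ in the layer $y$. Two erasers cannot
overlap. We define a CA $H$ as follows.
\begin{itemize}
\item Each eraser moves two cells to the right, and the rest of the layer $y$
becomes $0$.
\item The layer $\eta$ becomes blank wherever the new value of $y$ is not $0$.
Elsewhere it follows $f_\varnothing$.
\end{itemize}
Our CA is $F_\Omega=\sigma\circ H$, where $(\sigma x)_i=x_{i+1}$. It is
computable from $e$. The shift serves only to control the invariant measures
that are not shift-invariant.

We use two kinds of random trajectories $(\eta,y)$ of $H_\epsilon$. In both, the
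noise is defined on all of $\Z^2$, and $\eta$ is justified outside the set $E$
of faults.
\begin{itemize}
\item An invariant measure of $(F_\Omega)_\epsilon$ gives a process
$(X^t)_{t\in\Z}$, stationary jointly with its noise. Put
$(\eta,y)(x,t)=X^t_{x-t}$. This is a trajectory of $H_\epsilon$ whose law is
invariant under translation by $(1,1)$. We call it \emph{stationary}.
\item Let $\xi$ be a reference history or the blank history. The trajectory
\emph{started from $\xi$} equals $(\xi,0)$ at times $t\leq0$, and follows
$H_\epsilon$ afterwards. Average the law of row $t$ shifted by $x$ over
$0\leq x,t<n$, and take a limit point as $n\to\infty$. This \emph{averaged
measure} is invariant under $\sigma$ and $H_\epsilon$, hence under
$(F_\Omega)_\epsilon$.
\end{itemize}

\section{Probabilistic lemmas}\label{sec:proba}

From now on, $C$ and $\kappa$ denote positive constants that depend only on
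$c_0$ and may change from line to line. The rate $\epsilon$ is small in terms
of $c_0$.

\begin{lem}\label{lem:faults}
The event $z\in O_j$ depends on the noise within distance $2V_j$ of $z$, and
$\PP(z\in O_{\geq j})\leq(C\epsilon)^{2^j}$.
\end{lem}

\begin{proof}
The event $z\in E_v$ depends on the noise in $\B_v(z,11)$, which gives the first
claim. It also shows that the events $z_1\in E_v$ and $z_2\in E_v$ are
independent when $\|z_1-z_2\|_v\geq100$. Let $p_j=\max_{|v|=j}\PP(z\in E_v)$. For
$|v|=j$, the ball $\B_{va}(z,10)$ has at most $V_j^2$ sites, so
$p_{j+1}\leq V_j^4p_j^2$. Therefore
$p_j^{2^{-j}}\leq\epsilon\prod_{i\geq0}V_i^{2^{1-i}}\leq C\epsilon$. Finally
$\PP(z\in O_j)\leq3^j(2V_j+1)^2p_j\leq(C\epsilon)^{2^j}$, and we sum these
bounds.
\end{proof}

\begin{lem}\label{lem:erasers}
There is a random set $Y$ such that $y=0$ outside $E\cup Y$, the event $z\in Y$
depends on the noise within distance $\epsilon^{-2}$ of $z$, and
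$\PP(z\in Y)\leq\epsilon^{28}$. In particular $\PP(y(z)\neq0)\leq2\epsilon$.
\end{lem}

\begin{proof}
Call $z$ a \emph{birth} if it is the first of $30$ consecutive faults in a row.
Call it \emph{fatal} if it is a fault that writes $y=0$. If an eraser begins at
$z$, then $z$ is not fatal. Moreover either $z$ is a birth, or an eraser begins
at $z-(2,1)$. Let $\ell=\lceil\epsilon^{-3/2}\rceil$. Among the sites $z-i(2,1)$,
$0\leq i<\ell$, there is therefore a birth or no fatal site. This event has
probability at most $\ell\epsilon^{30}+(1-\epsilon/31)^\ell$.

If $z\notin E$ and $y(z)\neq0$, an eraser begins at one of the sites
$z-(i,1)$, $2\leq i\leq31$. Let $Y$ be the set of $z$ for which the above event
occurs at one of these $30$ sites.
\end{proof}

The last lemma allows new obstacles to enter at every level of a branch. Fix a
branch and put $A_k=529L_kT_k$, so that $|\B_k(z,11)|\leq A_k$. Let $B\geq1$
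satisfy $A_{k+1}^5\leq BA_k^6$ for all $k$.

\begin{lem}\label{lem:obstacles}
Let $G_k$ be random sets such that the event $z\in G_k$ depends on the noise in
$\B_k(z,1)$ and has probability at most $g_k$. Suppose that
$\delta=2\sum_kA_k^4g_k$ satisfies $2B\delta\leq1$. Let $X_k$ be random sets
such that
\[
X_0\subset\bigcup_{j\geq0}G_j,\qquad
X_k\subset\Delta_k(X_{k-1})\cup\bigcup_{j\geq k}G_j\quad(k\geq1).
\]
Then, for each $z$, the probability that $X_k$ meets $\B_{k+1}(z,11)$ for some
$k$ is at most $2B\delta$.
\end{lem}

\begin{proof}
Let $S_k$ be the set of $z$ such that $G_k$ meets $\B_k(z,11)$, or such that
$k\geq1$ and $z\in\Delta_k(S_{k-1})$. The event $z\in S_k$ depends on the noise
in $\B_k(z,12)$. We claim that its probability is at most $\delta A_k^{-3}$. This
is clear for $k=0$. For $k\geq1$, independence and induction bound it by
\[
A_kg_k+A_k^2\delta^2A_{k-1}^{-6}
\leq\big(\tfrac\delta2+B\delta^2\big)A_k^{-3}\leq\delta A_k^{-3}.
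\]

Next we show that, if $z\in X_k$ and no $G_j$ with $j>k$ meets $\B_k(z,11)$, then
$z\in S_k$. This is clear if $G_k$ meets that ball. Otherwise $k\geq1$ and
$z\in\Delta_k(X_{k-1})$. The two witnesses $z_1,z_2$ satisfy
$\B_{k-1}(z_i,11)\subset\B_k(z,11)$, so they belong to $S_{k-1}$ by induction.

It follows that
$\PP(z\in X_k)\leq\delta A_k^{-3}+A_k\sum_{j>k}g_j\leq2\delta A_k^{-3}$. Since
$A_{k+1}\leq BA_k^2$, the probability in the statement is at most
$2B\delta\sum_kA_k^{-1}\leq2B\delta$.
\end{proof}

\section{Extinction and survival of branches}\label{sec:branches}

For $m\geq1$ and $n\geq0$, let
\[
\omega^{m,n}=\tl^m\,\ts\,\tl^n\,\tf^{(m+n+1)^2}\,\tl^\infty .
\]
Let $\Omega^*$ consist of these words, the words $\tl^m\ts\tl^\infty$ for
$m\geq1$, and $\tl^\infty$. This set is closed and its set of prefixes is
decidable. From now on $\Omega\subset\Omega^*$.

The three types play different parts. Lazy levels are too slow to resist the
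erasers, so every fixed branch dies as $\epsilon\to0$. The fast levels of
$\omega^{m,n}$ let it survive at one suitable rate. Its sparse level makes it
almost invisible when $m$ is large.

\subsection{Lazy branches die}

\begin{prop}\label{prop:lazy}
Fix $\omega\in\Omega$ and $k_0\geq0$. In a stationary trajectory, the probability
that $\eta_k$ has a non-blank site in $\B_k(z,6)$ for every $k\geq k_0$ is
$O(\epsilon^2)$, uniformly in $z$ and in the trajectory.
\end{prop}

\begin{proof}
Choose $k$ with $L_k\leq\epsilon^{-1/2}<L_{k+1}$. It tends to infinity as
$\epsilon\to0$. Since $\omega$ ends with $\tl^\infty$, we have
$\log T_k\sim200\log L_{k+1}$. So, for small $\epsilon$,
\[
T_k\geq L_{k+1}^{124}\geq\epsilon^{-62}.
\]
Suppose that $z\notin O_k$, and let $z'=(x,t)\in\B_k(z,6)$. Then
$z'\notin E_{v_k}$. Put $\ell=11L_k$.

We claim that $\eta_k(z')=\square$ if $\eta$ is blank on $[x-\ell,x+\ell]$ at some
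time $s\in(t-T_k,t]$. Let $\eta'$ be obtained from $\eta$ by making all rows
before time $s$ blank. It is justified outside a set that agrees with $E$ on
$\B_k(z',11)$. By Lemma~\ref{lem:lineage}(1), $\eta'_k$ is justified at $z'$. The
parents of $z'$ are earlier than $s$, so they are blank in $\eta'_k$. Hence
$\eta_k(z')=\eta'_k(z')=\square$.

An eraser produces such a blank interval. Let $x_0=x-3\ell-1$. Suppose that
faults write an eraser beginning at $(x_0,s)$, and that there is no fault in
$[x_0,x_0+4\ell+30)\times(s,s+2\ell]$. By induction on $1\leq i\leq2\ell$, the
layer $\eta$ is blank on $[x_0+i+1,x_0+2i+30)$ at time $s+i$. For $i=2\ell$, this
interval contains $[x-\ell,x+\ell]$. Since $\ell^2\leq121/\epsilon$, this event
has probability at least $\kappa\epsilon^{30}$.

The interval $(t-T_k,t]$ has room for $\kappa T_k\epsilon^{1/2}$ independent
trials. They all fail with probability at most
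$\exp(-\kappa T_k\epsilon^{31})\leq\exp(-\kappa\sqrt{T_k})$. Summing over $z'$,
the probability in the statement is at most
\[
(C\epsilon)^{2^k}+169\,T_k^2\exp(-\kappa\sqrt{T_k})=O(\epsilon^2).\qedhere
\]
\end{proof}

\subsection{Sparse levels are rarely seen}

A single sparse frame occupies few sites. We have to exclude that many of them
are interleaved. This is the purpose of the detour that the mail makes to the
left.

\begin{prop}\label{prop:sparse}
There is $K_0$, independent of $\epsilon$, with the following property. Let
$k\geq K_0$ and $v=\tl^k\in\T$. In a stationary trajectory, the probability that
$\eta_v$ has a site of type $\ts$ in $\B_v(z,6)$ is at most $2^{-k}$.
\end{prop}

\begin{proof}
Let $q,Q,h,U$ be the parameters of $v\ts$, and let $\lambda=T_v/L_v$, an integer
larger than $1$. Consider a diagram for $f_v$ that is justified on $W(0,0)$, and
the segment $J=\{(\lambda s,s):0\leq s\leq Q/\lambda\}$. We first show that at
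most $Cq$ sites of $J$ have type $\ts$.

By (P) and (R), each such site has a root in its own frame, located in
$[-3Q,4Q]\times[-U,Q]$. Let $(i_1,s_1)$ and $(i_2,s_2)$ be two of these roots,
with $0\leq i_1-i_2\leq Q$ and $|s_1-s_2|\leq h$. By (T), each of these two cells
received a non-blank letter in at least $24$ of the phases $0,\dots,29$ of the
period that it ends.
\begin{itemize}
\item The second cell received one in a phase $c\leq6$. By (C) and (T), column
$i_2$ belongs to the second frame during $[s_2-24h,s_2]$.
\item The first cell received one in a phase $c\geq23$. This letter turned back
more than $Q$ cells to the left of $i_1$. So column $i_2$ belongs to the first
frame at some time in $(s_1-8h,s_1-h]\subset[s_2-24h,s_2]$.
\end{itemize}
A site belongs to at most one frame, so the two frames are equal. The region
that contains the roots is covered by $7\cdot32$ rectangles of size $Q\times h$.
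Hence at most $224$ frames of type $\ts$ appear on $J$.

In a given frame, a non-blank site of $J$ is in a block or on a mail route. At
most $60q$ sites of $J$ are in blocks. The segment meets at most two phases, and
in each of them at most $7q$ letters visit the columns $[0,Q]$. A letter meets
$J$ at most once, because its speed is less than $\lambda$. This proves the
bound $Cq$.

Now fix a site $z'$, and apply this to the diagram of $\eta_v$ with origin $z'$.
It is justified on $W(0,0)$ unless $z'\in O_k$. The sites of $J$ become the sites
$z'+s(T_v,T_v)$. By stationarity, they all have the same probability $p$ of being
of type $\ts$. Since $|J|\geq Q/\lambda$,
\[
p\leq\PP(z'\in O_k)+Cq\lambda/Q\leq2^{-2^k}+CT_v2^{-k^3}.
\]
We sum over the at most $169\,T_v^2$ sites $z'\in\B_v(z,6)$. As $T_v\leq e^{Ck^2}$,
the sum is at most $2^{-k}$ for large $k$.
\end{proof}

\begin{cor}\label{cor:extinct}
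The following estimates hold as $\epsilon\to0$, uniformly in $z$ and in the
stationary trajectory.
\begin{enumerate}
\item If finitely many branches of $\Omega$ pass through $v\neq\varnothing$, then
$\PP(\eta_v(z)\neq\square)=O(\epsilon^2)$.
\item If, for each $m$, finitely many branches of $\Omega$ begin with $\tl^m\ts$,
then $\PP((\eta,y)(z)\neq(\square,0))\to0$. So $\delta_0$ is the only
stochastically stable measure of $F_\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have $\PP(z\in O_{\geq1})=O(\epsilon^2)$. Outside this event, a non-blank
site $z$ of $\eta_v$ has a lineage. We apply Proposition~\ref{prop:lazy} to each
of the possible branches.

(2) Let $K\geq K_0$. If $z\notin O_{\geq0}$ and $\eta(z)\neq\square$, then $z$ has
a lineage. Its branch begins with $\tl^k\ts$ for some $k\geq K$, or is one of
finitely many other branches. By Propositions~\ref{prop:sparse}
and~\ref{prop:lazy}, $\PP(\eta(z)\neq\square)\leq2^{1-K}+o(1)$. Here $K$ is
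arbitrary. Lemma~\ref{lem:erasers} deals with the layer $y$.
\end{proof}

\subsection{Fast levels allow survival}

Let $\omega=\omega^{m,n}\in\Omega$, $r=m+n+1$ and $N=r+r^2$. The prefix $v_N$ ends
with the last letter $\tf$. Put $\epsilon_{m,n}=L_N^{-1/2}$. This rate tends to
$0$ as $r\to\infty$.

\begin{prop}\label{prop:survive}
Let $r$ be large enough, and let $\epsilon=\epsilon_{m,n}$. Then
$T_{m+1}\leq\epsilon^{-1/2}$, and the trajectory started from the reference
history $\xi$ of $\omega^{m,n}$ satisfies
\[
\PP(\eta(z)\neq\xi(z))\leq\sqrt\epsilon\qquad\text{for all }z\in\Z^2 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the scales.} We have $\log L_k\geq\kappa k^2$. Moreover
$\log(A_{k+1}/A_k)$ is at most $C(k+1)$ for $k\neq m$, and at most $Cr^3$ for
$k=m$. So we may take $B=e^{Cr^3}$. Similarly $T_{m+1}\leq T_r\leq e^{Cr^3}$, and
$T_N/L_N\leq310^{r^2}T_r\leq e^{Cr^3}$. On the other hand
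$\log(1/\epsilon)\geq\kappa r^4$. Thus, for large $r$,
\[
B\leq\epsilon^{-1/4},\qquad T_{m+1}\leq\epsilon^{-1/2},\qquad
T_N\leq L_N^2,\qquad A_N\leq529\,\epsilon^{-6}.
\]

\emph{Step 2: false frames stay near faults.} Let $z\in\Lambda_k$ have a parent
$z_k$ that is non-blank in $\eta_k$ and is not in the true frame. We claim that
$z\in O_{\geq k}$. Otherwise $z_k$ has a lineage $(z_j)$, along some branch
$\omega'$. If $\omega'=\omega$, then $z_{k+1}\notin\Lambda_{k+1}$. In that case
$z_j\notin\Lambda_j$ for all $j>k$, because $z_j-z_{k+1}\in\Lambda_{k+1}$. So, for
large $j$, the lineage is off the branch $\omega$ or off the lattice $\Lambda_j$.
But for large $j$ it lies at negative times, where $\eta=\xi$. This contradicts
Lemma~\ref{lem:reference}(1).

\emph{Step 3: inexact sites are rare.} Let $X_k$ be the set of sites of
$\Lambda_k$ that are inexact for $\eta_k$, or have a non-blank parent outside the
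true frame. By (P), the projection of $\eta_k$ on the true frame is exact outside
$X_k$. Step~2 and Lemma~\ref{lem:level}(2) give
\[
X_0\subset O_{\geq0}\cup Y,\qquad
X_k\subset\Delta_k(X_{k-1})\cup O_{\geq k}\quad(k\geq1),
\]
where we used $E\subset O_0$. Let $\rho(j)$ be the least $k\geq j$ such that
$L_k\geq2V_j$. Let $G_k$ be the union of the sets $O_j$ with $\rho(j)=k$, together
with $Y$ if $k=N$. By Lemmas~\ref{lem:faults} and~\ref{lem:erasers}, and since
$L_N=\epsilon^{-2}$, the event $z\in G_k$ depends on the noise in $\B_k(z,1)$.

We have $\rho(j)\leq C(j+1)^4$, so
$A_{\rho(j)}\leq V_{\rho(j)}^2\leq\exp(C(j+1)^{16})$. In the notation of
Lemma~\ref{lem:obstacles},
\[
\delta\leq2\sum_{j\geq0}e^{C(j+1)^{16}}(C\epsilon)^{2^j}+2A_N^4\epsilon^{28}
\leq C\epsilon .
\]
Hence $2B\delta\leq\sqrt\epsilon$ for large $r$. Fix $z=(x,t)$ with $t>0$. By
that lemma, with probability at least $1-\sqrt\epsilon$, the set $X_k$ misses
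$\B_{k+1}(z,11)$ for every $k$.

\emph{Step 4: descent.} Suppose that this event holds. Let $J_k$ be the set of
sites of $\Lambda_k$ at time $T_k\lfloor t/T_k\rfloor$ whose column is within
$5L_k$ of $x$. When $T_k>t$, this time is $0$, so $\eta_k=\xi_k$ on $J_k$. If
$\eta_{k+1}=\xi_{k+1}$ on $J_{k+1}$, Lemma~\ref{lem:level}(4) shows that the
projections of $\eta_k$ and $\xi_k$ on the true frame agree on $J_k$. As $J_k$
misses $X_k$, (P) then gives $\eta_k=\xi_k$ on $J_k$. By descending induction,
$\eta(z)=\xi(z)$.
\end{proof}

\section{Completeness}\label{sec:complete}

\begin{thm}\label{thm:main}
Fix $d\geq1$, and consider the CA on $\Z^d$ perturbed by the uniform noise.
\begin{enumerate}
\item Deciding whether $\delta_0$ is stochastically stable is $\Pi_3$-complete.
\item Deciding whether the CA is strongly stochastically stable is
$\Pi_4$-complete. It remains $\Pi_4$-hard among the CA for which $\delta_0$ is
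stochastically stable.
\end{enumerate}
Both statements also hold if only shift-invariant measures are considered.
\end{thm}

The upper bounds are Proposition~\ref{prop:upper}. Its proof also covers the
last sentence, since shift-invariance is an effectively closed condition. The
reductions below cover it too: the measures that we construct are
shift-invariant, and the extinction estimates hold for all invariant measures.

We use the classical fact that cofiniteness of a computably enumerable set is
$\Sigma_3$-complete \cite[Chapter~IV]{Soare87}. Equivalently, deciding whether a
$\Pi_1$ set $R$ of integers is infinite is $\Pi_3$-complete. A $\Pi_4$ statement
is the conjunction of a computable sequence of $\Sigma_3$ statements. So, for a
$\Pi_1$ set $R$ of pairs, deciding whether all the sections
$R_m=\{n:(m,n)\in R\}$ are finite is $\Pi_4$-complete. We first treat $d=1$.

\subsection{Stochastic stability of \texorpdfstring{$\delta_0$}{the Dirac mass}}

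Let $R$ be a $\Pi_1$ set of positive integers, and let
\[
\Omega=\{\tl^\infty\}\cup\{\omega^{m,0}:m\in R\}.
\]
This set is effectively closed, uniformly in $R$. We add to $H$ a third layer
$u\in\{0,1\}$, with the local rule
\[
u(x,t+1)=\begin{cases}
0&\text{if }\eta_{\tl}(x',t)\neq\square\text{ for some }x'\in(x-L_{\tl},x],\\
u(x,t)&\text{otherwise.}
\end{cases}
\]
Let $F$ be the composition of this CA with the shift. Its distinguished symbol
is $(\square,0,0)$. Under uniform noise, the first two layers evolve according
to $(F_\Omega)_\epsilon$.

\subsubsection*{Case where $R$ is finite}
Consider a stationary trajectory, and let $p=\inf_z\PP(u(z)=1)$. A fault writes
$u=1$ with probability $1/2$. By Corollary~\ref{cor:extinct}(1) for $v=\tl$,
\[
p\geq\epsilon/2+(1-\epsilon)p-O(\epsilon^2).
\]
Hence $p\geq1/2-O(\epsilon)$ for all invariant measures, and $\delta_0$ is not
stochastically stable.

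\subsubsection*{Case where $R$ is infinite}
Let $m\in R$ be large, and let $\epsilon=\epsilon_{m,0}$. Start from the
reference history of $\omega^{m,0}$, with $u=0$. Let $t>2T_{m+1}$ and $x\in\Z$.
By Lemma~\ref{lem:reference}(3), $\xi_{\tl}$ has a non-blank site $(x',t')$ with
$x'\in(x-L_{\tl},x]$ and $t-2T_{m+1}\leq t'<t$. If $\eta_{\tl}$ agrees with
$\xi_{\tl}$ there, and column $x$ has no fault during $(t',t]$, then $u(x,t)=0$.
By Proposition~\ref{prop:survive},
\[
\PP(u(x,t)=1)\leq L_{\tl}\sqrt\epsilon+2T_{m+1}\epsilon\leq C\sqrt\epsilon .
\]
An averaged measure $\pi_m$ of this trajectory is $F_\epsilon$-invariant and
satisfies the same bound. Let $m\to\infty$ in $R$. By
Corollary~\ref{cor:extinct}(2), the first two layers of $\pi_m$ converge to the
Dirac mass on $(\square,0)^\infty$. So $\pi_m\to\delta_0$, and $\delta_0$ is
stochastically stable.

\subsection{Strong stochastic stability}\label{sec:strong}

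Let $R$ be a $\Pi_1$ set of pairs $(m,n)$ with $m\geq1$, and let
\[
\Omega=\Omega^*\setminus\{\omega^{m,n}:(m,n)\notin R\}.
\]
This set is effectively closed, uniformly in $R$: to remove $\omega^{m,n}$, one
forbids the prefix $\tl^m\ts\tl^n\tf$. We take $F=F_\Omega$.

The measure $\delta_0$ is always stochastically stable for $F$. Indeed, in the
trajectory started from the blank history there is no lineage, since a lineage
reaches negative times. So $\eta$ is blank outside $O_{\geq0}$. By
Lemmas~\ref{lem:faults} and~\ref{lem:erasers}, the averaged measures converge to
$\delta_0$ as $\epsilon\to0$.

\subsubsection*{Case where all sections are finite}
By Corollary~\ref{cor:extinct}(2), $F$ is strongly stochastically stable.

\subsubsection*{Case where some section $R_m$ is infinite}
Let $w=\tl^m\ts$. Let $Z_m$ be the clopen set of configurations for which the
symbol decoded for $w$ in column $0$ is non-blank. Take a large $n\in R_m$, let
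$\epsilon=\epsilon_{m,n}$, and start from the reference history of
$\omega^{m,n}$. By Lemma~\ref{lem:reference}(2) and
Proposition~\ref{prop:survive}, each site of $\Lambda_w$ is non-blank in $\eta_w$
with probability at least $1-L_w\sqrt\epsilon$. An averaged measure therefore
gives $Z_m$ a mass at least $(1-L_w\sqrt\epsilon)/(L_wT_w)$. Let $n\to\infty$ in
$R_m$, and take a limit point. We obtain a stochastically stable measure $\pi$
with
\begin{equation}\label{eq:mass}
\pi(Z_m)\geq\frac1{L_wT_w}.
\end{equation}
Since $\delta_0(Z_m)=0$, the CA is not strongly stochastically stable.

\subsection{Higher dimensions}

Apply the one-dimensional CA separately on each line of $\Z^d$ parallel to the
first axis. The marginal on a line of an invariant measure is invariant for the
one-dimensional system. Conversely, the product over the lines of copies of a
one-dimensional invariant measure is invariant. Convergence to $\delta_0$ can be
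checked one site at a time. So both reductions remain valid, and
Theorem~\ref{thm:main} is proved.\qed

\subsection{The set of zero-noise limits}

As in \cite{MS24b}, we now consider only shift-invariant measures. The
complexity of a compact set of measures is that of deciding whether a closed
rational ball meets it.

\begin{cor}\label{cor:sharp}
There is a one-dimensional CA whose set of stochastically stable measures is not
$\Sigma_3$-computable. In particular, this set is not $\Pi_2$-computable.
\end{cor}

\begin{proof}
In Section~\ref{sec:strong}, choose $R$ such that
$\{m:R_m\text{ is infinite}\}$ is $\Pi_3$-complete. If $R_m$ is infinite, some
stochastically stable measure satisfies \eqref{eq:mass}. If $R_m$ is finite, all
of them give mass $0$ to $Z_m$, by Corollary~\ref{cor:extinct}(1). From $m$ one
can compute finitely many closed rational balls that cover the measures
satisfying \eqref{eq:mass} and lie in $\{\pi:\pi(Z_m)>0\}$. Then $R_m$ is
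infinite if and only if one of these balls contains a stochastically stable
measure. This condition cannot be $\Sigma_3$.
\end{proof}

\section{Remaining questions}

\begin{itemize}
\item Our alphabets are large and depend on the instance. We do not know whether
Theorem~\ref{thm:main} holds for CA on the alphabet $\{0,1\}$.
\item Suppose that $\delta_0$ is the limit of a whole family
$\pi_\epsilon\in\M_\epsilon$, as in Section~\ref{sec:strong}. Since each
$\M_\epsilon$ is convex, the set of stochastically stable measures is then
star-shaped about $\delta_0$. Can every $\Pi_3$-computable compact set of
shift-invariant measures with this shape be realized?
Corollary~\ref{cor:sharp} shows that the complexity $\Pi_3$ occurs, but we do not
obtain the characterization asked for in \cite{MS24b}.
\end{itemize}

\end{document}
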